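# A short proof of the degree formula for rank two Toda systems with singular sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Lin, Yang and Zhang computed the Leray–Schauder degree of the shadow system of a rank two Toda system with sources of strength 1 or 2. They deduced the degree of the Toda system for $\rho_1<8\pi$. We give a short proof of both formulas, valid for all positive integer strengths. A holonomy estimate shows that local masses are quantized. One Pohozaev identity then shows that a collision of singularities pushes the moving point in a definite direction, so a straight-line homotopy decouples the shadow system. The only non-textbook input is the Chen–Lin formula for a single equation with fixed sources.

## 1. Introduction

### The theorem

Let $(M,g)$ be a closed connected oriented surface of area one and Euler characteristic $\chi$. Let $G$ be the Green function, so that $-\Delta G(\cdot,q)=\delta_q-1$ and $\int_M G(\cdot,q)=0$. In an isothermal coordinate,
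$$G(x,y)=-\tfrac1{2\pi}\log|x-y|+R(x,y),\qquad R\text{ smooth}.$$
Put $\omega_q=e^{-4\pi G(\cdot,q)}$. Near $q$ this is $|z-q|^2$ times a smooth positive function. For $i=1,2$ let
$$h_i=h_i^*\prod_{p\in S_i}\omega_p^{\alpha_{p,i}},$$
where $h_i^*>0$ is smooth, $S_i$ is finite, and the $\alpha_{p,i}$ are positive integers. Put $S=S_1\cup S_2$, and $\alpha_{p,i}=0$ for $p\notin S_i$. Let
$$K=\begin{pmatrix}2&-a\\-b&2\end{pmatrix},\qquad a,b\in\{1,2,3\},\quad ab\le3,$$
be a Cartan matrix of type $A_2$, $B_2$ or $G_2$, in either ordering. The *Toda system* is
$$\Delta u_i+\sum_{l=1}^2K_{il}\rho_l\Big(\frac{h_le^{u_l}}{\int h_le^{u_l}}-1\Big)=0,\qquad \int u_i=0,\qquad i=1,2.\tag{1}$$
Its *shadow system*, for a function $w$ of mean zero and a point $Q\in M\setminus S_1$, is
$$\Delta w+2\rho_2\Big(\frac{h_2\omega_Q^be^{w}}{\int h_2\omega_Q^be^{w}}-1\Big)=0,\qquad \nabla\big(\log h_1-\tfrac a2w\big)(Q)=0.\tag{2}$$
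Write $[n]=1+x+\dots+x^n$.

**Theorem 1.** *Let $\rho_2\in(4\pi j,4\pi(j+1))$, where $j\geq0$ is an integer.*

*(i) The solution set of (2) is compact in $C^1(M)\times(M\setminus S_1)$. Its degree $d_j^S$ is given by*
$$\sum_jd_j^Sx^j=(1-x)^{\chi-1}\Big((\chi-|S|)\,[b]\prod_{p\in S_2}[\alpha_{p,2}]+\sum_{p\in S_2\setminus S_1}[\alpha_{p,2}+b]\prod_{q\in S_2\setminus\{p\}}[\alpha_{q,2}]\Big).$$

*(ii) For $\rho_1\in(4\pi m,4\pi(m+1))$ with $m\in\{0,1\}$, the solution set of (1) is compact. Its degree $d_{m,j}$ is given by*
$$\sum_jd_{0,j}x^j=(1-x)^{\chi-1}\prod_{p\in S_2}[\alpha_{p,2}],\qquad d_{1,j}=d_{0,j}-d_j^S .$$

We use the following published result, as the original proof does. It concerns one equation with fixed, distinct sources.

**Chen–Lin formula** [3, 4]. *Let $h=h^*\prod_{p\in S_0}\omega_p^{\alpha_p}$, with $h^*>0$ smooth, $S_0$ finite and $\alpha_p$ positive integers. For $\rho\in(4\pi j,4\pi(j+1))$, the mean-zero solutions of $\Delta w+2\rho(he^w/\int he^w-1)=0$ are bounded. Their degree $d_j(h)$ satisfies*
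$$\sum_jd_j(h)x^j=(1-x)^{\chi-1}\prod_{p\in S_0}[\alpha_p].\tag{3}$$

### Previous work

Lee, Lin, Wei and Yang [11] proved Theorem 1 for $S=\emptyset$. They obtained the relation $d_{1,j}-d_{0,j}=-d_j^S$ by constructing and counting bubbling solutions.

Lee, Lin, Yang and Zhang [12] proved Theorem 1 for $\alpha_{p,i}\in\{1,2\}$. The formula in (i) is their first main result. The difficulty is that $Q$ may collide with a point of $S_2$, and $w$ may then blow up without concentrating all its mass. Their proof of (i) has three stages:

1. They quantize the local mass at a collision, which is their second main result. This uses rescaling, a theorem on entire solutions, and induction on the number of colliding points.
2. They locate the bubbles case by case. This is where $\alpha_{p,i}\le2$ is used.
3. They decouple (2) by a homotopy that is singular at one end. The extra solutions it creates are constructed and counted after a transversality argument.

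For (ii) they also use the jump relation of [11] and the local mass theorem of Lin, Wei, Yang and Zhang [13].

For $A_2$, much more is now known. Lee, Li, Wei, Yang and Zhang [9, 10] computed the Toda degree for all noncritical $(\rho_1,\rho_2)$ and all real strengths greater than $-1$. They use shadow systems and bubbling solutions, and [10] has over 200 pages. Hu, Wang and Zhang [5] obtain that formula, also on surfaces with boundary, by a classification of local masses and a localization argument, in over 60 pages. We do not recover these more general results, and they do not treat $B_2$ or $G_2$. For work of Lee, Lin and Yan on multiple bubbles in those two cases, see the introduction of [10].

### What is new

Our contribution is the proof. The three stages above become, respectively:

1. one inequality on a circle, which does not see the positions or the number of the sources (Section 2);
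2. one sign, (9), read off from a Pohozaev identity (Sections 3 and 4);
3. a homotopy that is compact on all of $[0,1]$, so no correction is needed (Section 4).

There is no rescaling, no classification of entire solutions, and no case distinction on $K$ or $\alpha_{p,i}$. The restriction $\alpha_{p,i}\le 2$ disappears. Section 5 proves (ii) without [11] or [13]: the local jump of the degree is found by applying (3) twice and subtracting.

Several tools have earlier sources. Holonomy was applied to Toda systems by Jost and Wang [8] and, for non-flat connections, by Jost, Lin and Wang [7]. The symmetrized Pohozaev identity follows Ohtsuka and Suzuki [14]. Lemma 3 is the argument of Brezis and Merle [2]. Proposition 4(b) is the usual vanishing of the residual mass [1, 2], proved with circular means as in [9]. Lemma 7 is a form of Ize's complementing-function argument [6]. Treating the mass as an unknown to compute a jump also appears in [5].

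### Conventions

Let $\mathcal B$ be the space of mean-zero $C^1$ functions on $M$, with norm $\|\cdot\|$. Put $Gf=\int G(\cdot,y)f(y)\,dy$ and $T(h)=G\big(h/\!\int h\big)$. The operator $G:L^s\to\mathcal B$ is compact for $s>2$. With $u=Kv$, system (1) becomes
$$v_i=\rho_iT(h_ie^{(Kv)_i}).$$
The scalar equation is the case $K=(2)$, $w=2v$. These fixed point maps send $H^1$ compactly into $\mathcal B$, so the degrees in the two spaces agree.

For (2) we need the degree of a map $(v-C(v,Q),V(v,Q))$ with $V\in T_QM$. Embed $M$ smoothly in $\mathbb R^3$, and let $y\mapsto\bar y$ be the projection of a tubular neighbourhood onto $M$. The degree is the Leray–Schauder degree of $(v-C(v,\bar y),\,V(v,\bar y)+y-\bar y)$. For nondegenerate zeros this is the signed count used in [12].

We use additivity, the product formula, and invariance under homotopies with compact zero set. Near a point $p$ we always work in an isothermal coordinate $z$ centred at $p$, with Euclidean discs $B_r$ and Euclidean $z\cdot\nabla$.

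## 2. Local masses are quantized

**Proposition 2.** *Let $K$ be $(2)$ or a rank two Cartan matrix as above. On the unit disc, suppose that $v_i^k\in C^2$ satisfy*
$$-\Delta v_i^k=f_i^k=|P_i^k|^2e^{(Kv^k)_i+\psi_i^k},$$
*where $P_i^k$ is holomorphic, $\psi_i^k\in C^1$, $|\nabla\psi_i^k|\le C$ and $\int f_i^k\le C$. If $f_i^k\rightharpoonup\mu_i$ as measures, then $\mu_i(\{0\})\in4\pi\mathbb Z$.*

*Proof.* Fix $i$ and drop $k$. Take the Chevalley generators in the $i$-th fundamental representation of the Lie algebra, with a Hermitian product invariant under the compact form. These are matrices $E_j$ and commuting Hermitian matrices $H_j$ with
$$[H_l,E_j]=K_{jl}E_j,\qquad[E_j,E_l^*]=\delta_{jl}H_j .$$
A highest weight vector $\xi$ satisfies $H_j\xi=\delta_{ij}\xi$. For $K=(2)$, which is all that Theorem 1(i) needs, take $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $H=\operatorname{diag}(1,-1)$ and $\xi=(1,0)^T$.

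Define
$$\phi_j=P_je^{((Kv)_j+\psi_j)/2},\qquad B=\tfrac12\sum_j(\partial v_j\,H_j+\phi_jE_j),\qquad A=B\,dz-B^*d\bar z .$$
Then $A$ is a skew-Hermitian $C^1$ one-form on the whole disc, *including the zeros of the $P_j$*. Its curvature is
$$F=dA+A\wedge A=-(\bar\partial B+\partial B^*+[B,B^*])\,dz\wedge d\bar z.$$
Since $|\phi_j|^2=f_j$ and $2\bar\partial\phi_j=\phi_j\bar\partial((Kv)_j+\psi_j)$, we have
$$\bar\partial B+\partial B^*+[B,B^*]=\tfrac14\sum_j\big((\Delta v_j+f_j)H_j+\bar\partial\psi_j\,\phi_jE_j+\partial\psi_j\,\bar\phi_jE_j^*\big).$$
Hence $|F|\le C\sum_j\sqrt{f_j}$, and Cauchy–Schwarz gives $\int_{B_r}|F|\le Cr$.

We estimate the holonomy around $\partial B_r$ in two ways. Write $A=A_r\,dr+A_\theta\,d\theta$. Define unitary matrices $U(r,\theta)$ by $U(0,0)=I$, $\partial_rU=UA_r$ on $\theta=0$, and $\partial_\theta U=UA_\theta$.

First, $D=(\partial_rU-UA_r)U^{-1}$ vanishes at $\theta=0$ and satisfies $\partial_\theta D=UF_{r\theta}U^{-1}$. The matrix $Y(r)=U(r,2\pi)U(r,0)^{-1}$ satisfies $Y(0)=I$ and $Y'=D(r,2\pi)Y$. Therefore, in operator norm,
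$$|Y(r)-I|\le\int_{B_r}|F|\le Cr .$$

Second, $Y(r)$ is unitarily conjugate to $V(2\pi)$, where $V'=VA_\theta$ and $V(0)=I$. The $H$-part of $A_\theta$ is $A^0_\theta=\frac{\mathrm i}2\sum_jr\,\partial_rv_j\,H_j$. Let $V_0'=V_0A^0_\theta$ and $V_0(0)=I$. By the divergence theorem,
$$V_0(2\pi)=\exp\Big(-\frac{\mathrm i}2\sum_jH_j\int_{B_r}f_j\Big).$$
From $(VV_0^{-1})'=V(A_\theta-A_\theta^0)V_0^{-1}$ we get $|V(2\pi)-V_0(2\pi)|\le C\sum_j\int_{\partial B_r}\sqrt{f_j}$.

Apply $V_0(2\pi)-I$ to $\xi$ and combine the two estimates:
$$\Big|\exp\Big(-\frac{\mathrm i}2\int_{B_r}f_i\Big)-1\Big|\le Cr+C\Big(r\int_{\partial B_r}\sum_jf_j\Big)^{1/2}.\tag{4}$$
Given a small $\delta>0$, choose $r=r_k\in[\delta,2\delta]$ with
$$r\int_{\partial B_r}\sum_j f_j^k\le2\int_{B_{2\delta}\setminus B_\delta}\sum_j f_j^k.$$
Let $k\to\infty$ and then $\delta\to0$. The right side of (4) tends to $0$, and $\int_{B_r}f_i^k$ tends to $\mu_i(\{0\})$. Thus $e^{-\mathrm i\mu_i(\{0\})/2}=1$. ∎

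**Remark.** This contains the second main result of [12]. There,
$$\Delta u+2\rho he^{u}=4\pi\sum_l\beta_l\delta_{p_l},$$
with $h>0$ of class $C^1$, positive integers $\beta_l$, and points $p_l\to0$. Take $P=\prod(z-p_l)^{\beta_l}$, $2v=u-\log|P|^2$ and $\psi=\log(\rho h)$. The local mass of $\rho he^u/2\pi$ is then an even integer. At a blow-up point it is nonzero, by the small-mass estimate of [2].

## 3. A Pohozaev identity with moving zeros

Let $K$ be as in Proposition 2. Consider sequences on $M$ with
$$v_i^k=Gf_i^k,\qquad f_i^k=c_i^kh_i^ke^{(Kv^k)_i},\qquad\int f_i^k\to\rho_i<\infty.\tag{5}$$
Here $c_i^k\ge0$ are constants, and $0\le h_i^k\in C^1$ converge uniformly to $h_i^\infty\not\equiv0$.

We pass to subsequences freely. Thus $f_i^k\rightharpoonup\mu_i$, and $v_i^k\to G\mu_i$ in $L^1$ and almost everywhere. By Fatou's lemma the $c_i^k$ are bounded, so we may assume $c_i^k\to c_i$. Since $G$ is bounded below, $v_i^k\ge-C$. Hence $f_i^k\le Cc_i^ke^{2v_i^k}$.

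**Lemma 3.** *Every atom of $\mu_i$ has mass at least $2\pi$. Near any other point, $f_i^k\le Cc_i^k$. In particular, if $\mu_i$ has no atom, then $(v_i^k)$ is precompact in $\mathcal B$.*

*Proof.* Suppose $\mu_i(\{p\})<2\pi$. Choose a small $r$ with $\int_{B_{2r}}f_i^k\le m<2\pi$ for large $k$. On $B_r$,
$$2v_i^k(x)\le C+\frac1\pi\int_{B_{2r}}\log\frac1{|x-y|}\,f_i^k(y)\,dy .$$
By Jensen's inequality, $e^{2v_i^k}$ is bounded in $L^s(B_r)$ for $1<s<2\pi/m$, and so is $f_i^k$. Hence $v_i^k$ is bounded on $B_{r/2}$, and $f_i^k\le Cc_i^k$ there. In particular $p$ is not an atom. ∎

Now assume that near each atom $p$ of $\sum_i\mu_i$,
$$h_i^k=e^{\psi_i^k}\prod_{l=1}^{n_i}\omega_{q_{il}^k},\qquad q_{il}^k\to p,\qquad\psi_i^k\text{ bounded in }C^1.\tag{6}$$
Here $n_i=n_i(p)\ge0$, and the points may be repeated. Fix $\kappa_i>0$ with $\kappa_iK_{ij}$ symmetric: $\kappa=1$ for $K=(2)$, and $\kappa=(b,a)$ in rank two.

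**Proposition 4.** *Let $p$ be such an atom, and put $N_i=\mu_i(\{p\})/4\pi$.*

*(a) Each $N_i$ is an integer.*

*(b) If $\rho_i\notin4\pi\mathbb Z$, then $(KN)_i\le1+n_i$.*

*(c) For any points $p_k\to p$,*
$$\sum_i\kappa_i\sum_{l=1}^{n_i}(q_{il}^k-p_k)\cdot\nabla v_i^k(q_{il}^k)\ \longrightarrow\ \sum_i\kappa_iN_i\big((KN)_i-2-2n_i\big).$$

*Proof.* (a) Write $g=e^{2\varphi}|dz|^2$, and solve $\Delta_g\tau=1$ near $p$. The functions $v_i^k-\tau\int_M f_i^k$ satisfy the hypotheses of Proposition 2, with densities $e^{2\varphi}f_i^k$ and $P_i^k=(c_i^k)^{1/2}\prod_l(z-q_{il}^k)$.

(b) If $c_i=0$, then $\mu_i$ is a finite sum of atoms by Lemma 3, and $\rho_i\in4\pi\mathbb Z$ by (a). So $c_i>0$. By Fatou's lemma, $|z|^{2n_i}e^{(KG\mu)_i}$ is integrable near $p$.

The mean of $\log|z-y|$ over $|z|=r$ is $\log\max(r,|y|)$. By dominated convergence, the mean of $G\mu_j$ over this circle is therefore $(2N_j+o(1))\log\frac1r$. Jensen's inequality on circles gives
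$$\int_0r^{1+2n_i-2(KN)_i+o(1)}\,dr<\infty,$$
which proves (b).

(c) We drop $k$. For a smooth vector field $X$, put $\Gamma(x,y)=X_xG(x,y)+X_yG(x,y)$. By the symmetry of $G$,
$$\int(f_iXv_j+f_jXv_i)=\iint\Gamma f_if_j,\qquad\int f_iX\log\omega_q=4\pi Xv_i(q)-4\pi\int\Gamma(\cdot,q)f_i.\tag{7}$$
So $\sum_i\kappa_i\int\operatorname{div}(f_iX)=0$ reads
$$\sum_i\kappa_i\int f_i\,(\operatorname{div}X+X\log h_i)+\frac12\sum_{i,j}\kappa_iK_{ij}\iint\Gamma f_if_j=0.\tag{8}$$

Take $X=\zeta(z/r)\,(z-p_k)\cdot\nabla$, where $\zeta\in C_c^\infty(B_2)$ equals $1$ on $B_1$. For large $k$ we have $|X|\le Cr$ and $|\nabla X|\le C$. In the chart,
$$\Gamma(x,y)=-\frac{(X(x)-X(y))\cdot(x-y)}{2\pi|x-y|^2}+O(r).$$
Thus $\Gamma$ is uniformly bounded. It equals $-\frac1{2\pi}+O(r)$ on $B_r\times B_r$, and it is $O(\sqrt r)$ outside $B_{\sqrt r}\times B_{\sqrt r}$. Similarly, $\operatorname{div}X$ is uniformly bounded and equals $2+O(r)$ on $B_r$.

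Let $k\to\infty$ and then $r\to0$. The mass of $B_{\sqrt r}\setminus B_r$ tends to zero. So, with $m_i=4\pi N_i$,
$$\int f_i(\operatorname{div}X+X\psi_i)\to2m_i,\qquad\int\Gamma(\cdot,q_{il})f_i\to-\frac{m_i}{2\pi},\qquad\iint\Gamma f_if_j\to-\frac{m_im_j}{2\pi}.$$
Substituting (6) and (7) into (8) gives
$$\sum_i\kappa_i\Big(4\pi\sum_lXv_i(q_{il})+2(1+n_i)m_i-\frac{m_i(Km)_i}{4\pi}\Big)\to0 .$$
For large $k$ we have $Xv_i(q_{il})=(q_{il}-p_k)\cdot\nabla v_i(q_{il})$, which does not depend on $r$. This proves (c). ∎

## 4. The shadow system: proof of Theorem 1(i)

Choose $W$, equal to $h_1$ times a smooth positive function, such that

- $\log W=|z|^2$ near each $p\in S_2\setminus S_1$;
- $\log W$ is a Morse function on $M\setminus S_1$.

Then $z\cdot\nabla\log W>0$ in a punctured neighbourhood of every $p\in S$. The critical set $\mathcal C$ of $\log W$ is finite and contains $S_2\setminus S_1$. For $0\le t\le1$ consider
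$$v=\rho_2T(h_2\omega_Q^be^{2v}),\qquad t\,\nabla(\log h_1-av)(Q)+(1-t)\,\nabla\log W(Q)=0.\tag{$2_t$}$$
At $t=1$ this is (2), with $w=2v$.

**Proposition 5.** *The solutions $(v,Q,t)$ form a compact subset of $\mathcal B\times(M\setminus S_1)\times[0,1]$.*

*Proof.* If $Q$ is close to $p\in S$ and $Q\ne p$, the radial component of the second equation forces
$$Q\cdot\nabla\log h_1(Q)\le a\,Q\cdot\nabla v(Q).\tag{$*$}$$
The left side tends to $2\alpha_{p,1}\ge0$ as $Q\to p$.

Take solutions $(v^k,Q_k,t_k)$ with $Q_k$ and $t_k$ convergent. Apply Section 3 with $K=(2)$ and $h^k=h_2\omega_{Q_k}^b$. Suppose that $\mu$ has an atom $p$. By Proposition 4(b), $2N\le1+n$. So the limit in Proposition 4(c) is
$$2N(N-1-n)\le-2N^2<0.$$
If the zeros of $h^k$ tending to $p$ all coincided along a subsequence, we could take $p_k$ to be that zero. The left side of (c) would then vanish, as it also would if there were no such zeros. Hence $p\in S_2$, $Q_k\to p$, and $Q_k\ne p$ for large $k$. Now (c) with $p_k=p$ gives
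$$\lim_{k\to\infty}b\,Q_k\cdot\nabla v^k(Q_k)=2N(N-1-\alpha_{p,2}-b)<0.\tag{9}$$
This contradicts $(*)$.

So there is no atom, and a subsequence of $v^k$ converges in $\mathcal B$. If $Q_k\to p\in S_1$, then $(*)$ gives $2\alpha_{p,1}\le0$, which is false. ∎

We may therefore compute the degree at $t=0$, where the second equation says $Q\in\mathcal C$. Near $q\in\mathcal C$, replace $Q$ by $q+s(Q-q)$ in the first equation, with $s$ going from $1$ to $0$. This does not change the zero set, and it ends at a product map. Hence
$$d_j^S=\sum_{q\in\mathcal C}\operatorname{ind}_q(\nabla\log W)\;d_j(h_2\omega_q^b).$$
The field $\nabla\log W$ points outward around every point of $S$, so it has index $1$ there. By the Poincaré–Hopf theorem, its indices on $\mathcal C\setminus S$ add up to $\chi-|S|$. By (3), $d_j(h_2\omega_q^b)$ has the same value $d_j^*$ for all $q\notin S_2$. Therefore
$$d_j^S=(\chi-|S|)\,d_j^*+\sum_{p\in S_2\setminus S_1}d_j(h_2\omega_p^b).\tag{10}$$
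Inserting (3) proves Theorem 1(i). ∎

## 5. The Toda system: proof of Theorem 1(ii)

Let
$$\gamma(x)=\lim_{y\to x}\big(4\pi G(x,y)+2\log\operatorname{dist}(x,y)\big).$$
In a chart with $g=e^{2\varphi}|dz|^2$ we have $\gamma(x)=4\pi R(x,x)+2\varphi(x)$, so $\gamma$ is smooth.

**Lemma 6.** *In (5), suppose that (6) holds at each atom $p$, with all $q_{il}^k=p$. Suppose that $\rho_1<8\pi$ and, in rank two, that $\rho_2\notin4\pi\mathbb Z$. Then $\mu_2$, if present, has no atom. Either $\mu_1$ has no atom, or $\mu_1=4\pi\delta_Q$ with $h_1^\infty(Q)>0$. In the latter case, if $K=(2)$ and $h_1^k\to h_1^\infty$ in $C^1$, then*
$$\nabla(\log h_1^\infty+\gamma)(Q)=0 .$$

*Proof.* At an atom $Q$, Proposition 4(c) gives
$$\sum_i\kappa_iN_i\big((KN)_i-2-2n_i\big)=0.$$
The bracket for $i=1$ is at most $-2n_1$, because $N_1\le1$. The bracket for $i=2$ is negative, by Proposition 4(b). Hence $N_2=0$, $N_1=1$ and $n_1=0$. Then $(KN)_1=2>1+n_1$, so Proposition 4(b) gives $\rho_1=4\pi$. Thus $\mu_1=4\pi\delta_Q$.

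For the last assertion, use (8) with $X$ supported near $Q$ and constant in a smaller coordinate disc. Then $\Gamma$ is bounded, and near $(Q,Q)$ it equals $X_xR+X_yR$. Also $\operatorname{div}X=2X\varphi$ near $Q$. So the limit of (8) is $4\pi X(\log h_1^\infty+\gamma)(Q)=0$. ∎

By Lemmas 3 and 6, the component $v_2$ of a solution of (1) is bounded for $\rho_1$ in compact subsets of $[0,8\pi)$. So is $v_1$, if $\rho_1$ also stays away from $4\pi$. Thus $d_{0,j}$ and $d_{1,j}$ are defined. Taking $\rho_1=0$ gives $d_{0,j}=d_j(h_2)$. It remains to compute the jump between $\rho_1=2\pi$ and $\rho_1=6\pi$.

**Lemma 7.** *Let $F_\rho(u)=u-C(u,\rho)$ on a Banach space, with $C$ continuous and compact, and let $\ell$ be a continuous seminorm. Suppose that the zeros with $2\pi\le\rho\le6\pi$ and $\ell(u)\le L$ form a bounded set. Suppose also that all zeros of $F_{2\pi}$ and $F_{6\pi}$ have $\ell<L$. Then $\deg F_{6\pi}-\deg F_{2\pi}$ is the degree of*
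$$(u,\rho)\mapsto(F_\rho(u),\,L-\ell(u))\qquad\text{on }\{2\pi<\rho<6\pi\}.$$

*Proof.* Put $\theta=\min\{L-\ell(u),\,\rho-2\pi,\,6\pi-\rho\}$. The homotopy $(F_\rho(u),\theta-s)$, $0\le s\le3\pi$, has a compact zero set and no zero at $s=3\pi$. So $(F,\theta)$ has degree $0$.

Its zero set consists of three disjoint compact pieces, near which $\theta$ equals $L-\ell$, $\rho-2\pi$ and $6\pi-\rho$ respectively. The last two pieces contribute $\deg F_{2\pi}$ and $-\deg F_{6\pi}$. ∎

**Step 1: removing $v_2$ from the first equation.** Let $(2_t')$ be $(2_t)$ with $h_1e^\gamma$ in place of $h_1$, and with the same $W$. Proposition 5 applies to it. Fix $\Lambda$ larger than $\|v\|$ for all its solutions, and larger than $\|v_2\|$ for all solutions of (1) with $2\pi\le\rho_1\le6\pi$.

Put $W_t=h_1^t(We^{-\gamma})^{1-t}$. On the region $2\pi<\rho<6\pi$, $\|v_2\|<\Lambda$, consider the following equations for $(v_1,\rho,v_2)$:
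$$v_1=\rho\,T(W_te^{2v_1-tav_2}),\qquad L-\|v_1\|=0,\qquad v_2=\rho_2T(h_2e^{-bv_1}e^{2v_2}).\tag{11}$$
For $t=1$ and large $L$, the degree is $d_{1,j}-d_{0,j}$, by Lemma 7.

Take solutions in the closure of the region, with $L\to\infty$ and with $t$ convergent. We have $e^{-bv_1}\le C$, and Jensen's inequality gives $\int h_2e^{2v_2-bv_1}\ge\exp\int\log h_2$. So the density in the last equation is bounded, and a subsequence of $v_2$ converges in $\mathcal B$ to some $v$.

Apply the scalar case of Lemma 6 to the first equation, with weight $W_te^{-tav_2}$. There is an atom, since $\|v_1\|\to\infty$. We obtain $\rho\to4\pi$ and a point $Q\notin S_1$ with
$$\nabla(\log W_t+\gamma-tav)(Q)=0.$$
Moreover $e^{-bv_1}\to\omega_Q^b$ boundedly and almost everywhere. Thus $(v,Q)$ solves $(2_t')$, and so $\|v\|<\Lambda$.

It follows that, for large $L$, no solution of (11) lies on the boundary of the region for any $t$. We may therefore take $t=0$.

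**Step 2: splitting.** At $t=0$ the first two equations in (11) involve only $(v_1,\rho)$. Let $Z$ be their solution set with $2\pi\le\rho\le6\pi$, and put $f=\rho-\Delta v_1$. Choose small disjoint closed discs $D_q$ centred at the points $q\in\mathcal C$, and put
$$Z_q=\Big\{(v_1,\rho)\in Z:\int_{M\setminus D_q}f<\pi\Big\}.$$
These sets are disjoint and open in $Z$. By Lemma 6 they cover $Z$ for large $L$, so they are compact. The same lemma shows that $f\rightharpoonup4\pi\delta_q$ on $Z_q$ as $L\to\infty$. Let $J_q$ be the degree of the first two equations near $Z_q$.

Over $Z_q$, replace $e^{-bv_1}$ in the last equation by $(1-s)e^{-bv_1}+s\omega_q^b$, for $0\le s\le1$. As $L\to\infty$ this tends to $\omega_q^b$. So, as in Step 1, no solution has $\|v_2\|=\Lambda$ when $L$ is large. At $s=1$ the system is a product. Therefore
$$d_{1,j}-d_{0,j}=\sum_{q\in\mathcal C}J_q\,d_j(h_2\omega_q^b).\tag{12}$$
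Lemma 7 for the scalar equation, together with (3), gives
$$\sum_{q\in\mathcal C}J_q=d_1(W_0)-d_0(W_0)=|S_1|-\chi.\tag{13}$$

**Step 3: $J_p=-1$ for $p\in S_2\setminus S_1$.** We turn $p$ into a source and use (13) again. Let $\eta$ be a smooth function that equals $1$ outside $D_p$, is a nondecreasing function of $|z|$ in $D_p$, and equals $|z|^2$ near $p$. The weight $\eta W_0$ has source set $S_1\cup\{p\}$. Since $\log W=|z|^2$ on $D_p$, the critical set of $\log(\eta W)$ is $\mathcal C\setminus\{p\}$.

Fix $q\in\mathcal C\setminus\{p\}$, and deform the weight through $(1-s+s\eta)W_0$. Consider solutions with $\int_{M\setminus D_q}f\le\pi$, $2\pi\le\rho\le6\pi$ and $L\to\infty$. By Lemma 3 every atom lies in $D_q$, near which the weight is still $W_0$. So Lemma 6 applies and gives $f\rightharpoonup4\pi\delta_q$. For large $L$, therefore, neither $\int_{M\setminus D_q}f=\pi$ nor $\rho\in\{2\pi,6\pi\}$ occurs, and $J_q$ does not change with $s$.

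Formula (13) for the weight $\eta W_0$ now reads
$$\sum_{q\in\mathcal C\setminus\{p\}}J_q=|S_1|+1-\chi .$$
Subtracting this from (13) gives $J_p=-1$.

Fix one $L$ large enough for these finitely many homotopies. By (13) and Step 3, the $J_q$ with $q\in\mathcal C\setminus S$ add up to $|S|-\chi$. So (12) becomes
$$d_{1,j}-d_{0,j}=(|S|-\chi)\,d_j^*-\sum_{p\in S_2\setminus S_1}d_j(h_2\omega_p^b).$$
By (10), this equals $-d_j^S$. This proves Theorem 1(ii). ∎
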